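\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\sQ}{{\rm sQSym}}
\newcommand{\QS}{{\rm QSym}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\bL}{{\mathbf \Lambda}}
\newcommand{\tp}{\tilde p}
\newcommand{\te}{\theta}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sign}{sign}
\def\defstyle{\bf }

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Structure of quasisymmetric functions in superspace over the integers and in finitely many variables}
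\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over the integers, the Hopf algebra $\sQ$ of quasisymmetric functions in superspace is the tensor product of a polynomial algebra, an exterior algebra and a divided power algebra on explicit generators, and that the ring $\bL$ of symmetric functions in superspace is a tensor factor. In $N$ variables, we show that the quasisymmetric polynomials in superspace form a free module of rank $2^NN!$ over the symmetric polynomials, but that for $N\geq 2$ they are not free over the symmetric polynomials in superspace. We give the decomposition that replaces freeness and prove that it holds over a field exactly when the characteristic is zero or larger than $N$. It yields the bigraded Hilbert series of the quotient by the symmetric polynomials in superspace without constant term, which extends the theorem of Garsia and Wallach.
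\end{abstract}

\maketitle

\section{Introduction}

Symmetric functions in superspace \cite{DLM} depend on commuting variables $x_i$ and on anticommuting variables $\te_i$. Fishel, Lapointe and Pinto \cite{FLP} proved, over $\Q$, that they form a self-dual Hopf algebra $\bL$ which sits as a Hopf subalgebra in a Hopf algebra $\sQ$ of quasisymmetric functions in superspace. Since then, the Hopf dual of $\sQ$ and its primitive elements have been studied in \cite{AGM}, the fundamental basis in \cite{FGLP}, a universal property in \cite{HYY}, and versions in noncommuting variables in \cite{AGM2}.

Much more is known about the classical inclusion $\Sym\subset\QS$. Hazewinkel \cite{H1,H2} proved the Ditters conjecture: over $\Z$, the ring $\QS$ is a polynomial ring, and the elementary symmetric functions can be taken among its generators. In $N$ variables, where there is no longer a coproduct, Garsia and Wallach \cite{GW} proved the conjecture of Bergeron and Reutenauer that $\QS_N$ is a free $\Sym_N$-module of rank $N!$. Lauve and Mason \cite{LM} then established a basis indexed by a set $\mathcal B_N$ of compositions. To our knowledge, neither theorem has been extended to superspace. Over $\Q$ and in infinitely many variables, freeness follows from general facts on Hopf superalgebras. As we will see, however, the literal analogues of both theorems are false.

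In this article we obtain the correct statements. We first sharpen the theorem of \cite{FLP} into a structure theorem over $\Z$. Using a basis of iterated sums, on which we compute the product and the coproduct, we show that
\begin{equation}
\sQ_\Z=\Z[G]\otimes\ext(G_1)\otimes\Gamma(G_0)
\end{equation}
for explicit sets $G$, $G_1$ and $G_0$, where $\Gamma$ denotes a free divided power algebra (Theorem~\ref{theoZ}). These sets contain generators of $\bL_\Z$, so that $\sQ$ is a free $\bL$-module over every commutative ring.

We then turn to the ring $Q_N$ of quasisymmetric polynomials in superspace in $N$ variables. It is free over $\Sym_N$ (Proposition~\ref{propfree}), but in general not over the symmetric polynomials in superspace. Our main result, Theorem~\ref{theomain}, states that if $C=\bigoplus_m C^m$ is a space of minimal generators of the $\bL$-module $Q_N$, graded by fermionic degree, then
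\begin{equation}\label{eqintro}
Q_N=\bigoplus_{m=0}^N \K[e_1,\dots,e_{N-m}]\otimes\ext(\tp_0,\dots,\tp_{N-m-1})\otimes C^m
\end{equation}
and
\begin{equation}\label{eqintro2}
\Hilb(C)=\sum_{\beta\in\mathcal B_N}q^{|\beta|}\prod_{j=1}^{\max\beta}(1+zq^{-j}).
\end{equation}
Here $q$ records the total degree, $z$ records the fermionic degree, and $\K$ is a field of characteristic $0$ or larger than $N$. In every other characteristic \eqref{eqintro} is false. The part of fermionic degree $0$ is the theorem of Garsia and Wallach.

The proof realizes $Q_N$ as a direct summand of a sum of simpler modules, by means of the top-to-random shuffles of \cite{DFP}. These modules are then studied through a filtration indexed by subsets of the anticommuting variables. Such a filtration is the strategy used by Rhoades and Wilson \cite{RW} for the superspace coinvariant ring, and the quotients that occur in our Proposition~\ref{proptensor} are closely related to the superspace coinvariant rings of \cite{RW,B,BR,BCJLR}. Our argument does not rely on those results.

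\section{Quasisymmetric functions in superspace}

We fix the notation, which is that of \cite{FLP}, and state the three classical results that we will use.

All modules are bigraded by the {\defstyle total degree} (the degree in the $x$'s) and the {\defstyle fermionic degree} (the degree in the $\te$'s), and tensor products follow the sign rule for the fermionic degree. We have $\te_i\te_j=-\te_j\te_i$ and $\te_i^2=0$. The component of fermionic degree $m$ of $V$ is denoted $V^m$. We write $[N]=\{1,\dots,N\}$, $[a]_q=(1-q^a)/(1-q)$ and $[a]_q!=[1]_q\cdots[a]_q$.

\begin{definition}
A {\defstyle dotted composition} is a finite sequence $\alpha=(\alpha_1,\dots,\alpha_\ell)$ in $\{1,2,\dots\}\cup\{\dot0,\dot1,\dots\}$. With $\eta_j=1$ if $\alpha_j$ is dotted and $\eta_j=0$ otherwise, we set
\begin{equation}
M_\alpha=\sum_{i_1<\dots<i_\ell}\te_{i_1}^{\eta_1}\cdots\te_{i_\ell}^{\eta_\ell}\,x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}.
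\end{equation}
The $\Z$-span of the $M_\alpha$'s is denoted $\sQ_\Z$.
\end{definition}

The coproduct replaces the alphabet $(x;\te)$ by two consecutive alphabets. The formulas of \cite[Section 5]{FLP} for the product, the coproduct and the antipode have integer coefficients, so $\sQ_\Z$ is a Hopf algebra over $\Z$. The symmetric elements of $\sQ_\Z$ form a subring $\bL_\Z$. It contains the elementary symmetric functions $e_r$, the power sums $p_r$ ($r\geq1$), and the elements
\begin{equation}
\tp_r=M_{\dot r}=\sum_i\te_ix_i^r\qquad (r\geq0).
\end{equation}
The $e_r$'s and the $\tp_r$'s generate $\bL_\Z\otimes\Q$ \cite{DLM}. The parts of fermionic degree $0$ of $\sQ_\Z$ and $\bL_\Z$ are $\QS_\Z$ and $\Sym_\Z$. For a commutative ring $\K$, we set $\sQ_\K=\sQ_\Z\otimes\K$ and $\bL_\K=\bL_\Z\otimes\K$.

A nonempty word over a totally ordered alphabet is a {\defstyle Lyndon word} if it is lexicographically smaller than all its proper nonempty suffixes. Every word $u$ factors uniquely as $u=l_1^{n_1}\cdots l_r^{n_r}$ with $l_1>\dots>l_r$ Lyndon words and $n_i\geq1$.

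\begin{theorem}[{\cite{Ra}, \cite[Theorem 6.1]{Re}}]\label{theoRadford}
Every shuffle of the $n_1+\dots+n_r$ Lyndon factors of $u$ gives a word that is lexicographically at most $u$, and exactly $n_1!\cdots n_r!$ of these shuffles give $u$.
\end{theorem}

For a composition $\gamma$, let $e_r[M_\gamma]$ be the $r$-th elementary symmetric function of the monomials of $M_\gamma$.

\begin{theorem}[{\cite{H2}, \cite[Section 6.5]{GR}}]\label{theoHaz}
The ring $\QS_\Z$ is the polynomial ring $\Z[G]$, where $G$ consists of the $e_r[M_\gamma]$ with $r\geq1$ and $\gamma$ a Lyndon composition whose parts have greatest common divisor $1$. In particular $e_r=e_r[M_1]\in G$.
\end{theorem}

For a composition $\beta$, let $|\beta|$ be the sum of its parts and let $\max\beta$ be its largest part ($0$ if $\beta$ is empty). We say that $\beta$ is {\defstyle inverting} if, for each $i$ with $1<i\leq\max\beta$, some part $i$ lies to the left of some part $i-1$. We say that $\beta$ is {\defstyle pure} if the largest $k\geq0$ for which $\beta=\gamma\, k^{i_k}\cdots2^{i_2}1^{i_1}$, with all $i_j\geq1$ and no part of $\gamma$ in $[k]$, is even. Let $\mathcal B_N$ be the set of pure and inverting compositions with at most $N$ parts. It has $N!$ elements. For instance, $\mathcal B_3=\{\emptyset,21,211,121,221,212\}$.

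\begin{theorem}[{\cite[Section 3]{LM}}]\label{theoLM}
There is a bijection $(\lambda,\beta)\mapsto\alpha$ from pairs consisting of a partition $\lambda$ with at most $N$ parts and of $\beta\in\mathcal B_N$ to compositions $\alpha$ with at most $N$ parts. It adds $\lambda_i$ to the $i$-th largest part of $\beta$ (padded with zeros), so that $|\alpha|=|\lambda|+|\beta|$ and $\max\alpha=\lambda_1+\max\beta$.
\end{theorem}

\section{The Hopf algebra of quasisymmetric functions in superspace over the integers}

\subsection{Iterated sums}
We begin with a basis which separates the fermionic part of $\sQ_\Z$ from $\QS_\Z$.

\begin{definition}
A {\defstyle block} is a dotted composition $w=(\beta,\dot a)$ whose only dotted part is the last one. We set $v_w(i)=\te_ix_i^aM_\beta(x_1,\dots,x_{i-1})$. The {\defstyle iterated sum} of a word $u=[w_1|\cdots|w_m]$ in the alphabet of blocks is
\begin{equation}
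I_u=\sum_{i_1<\dots<i_m}v_{w_1}(i_1)\cdots v_{w_m}(i_m),\qquad I_\emptyset=1.
\end{equation}
\end{definition}

\begin{example}
We have $I_{[\dot r]}=\tp_r$ and $I_{[\dot0|1,\dot0]}=M_{1,\dot0,\dot0}+M_{\dot1,\dot0}+M_{\dot0,1,\dot0}$.
\end{example}

\begin{proposition}\label{propbasis}
The products $I_uM_\gamma$, where $u$ is a word in the blocks and $\gamma$ is a composition without dots, form a $\Z$-basis of $\sQ_\Z$.
\end{proposition}

\begin{proof}
Fix $m$ and consider the ring of functions $f(X_0,y_1,X_1,\dots,y_m,X_m)$ with integer coefficients that are quasisymmetric in each alphabet $X_j$ and polynomial in each variable $y_j$. Let
\[
\Psi(f)=\sum_{i_1<\dots<i_m}\te_{i_1}\cdots\te_{i_m}\,f,
\]
where $y_j$ is specialized to $x_{i_j}$ and $X_j$ to the list of the $x_i$'s with $i_j<i<i_{j+1}$ (with $i_0=0$ and $i_{m+1}=\infty$). The map $\Psi$ sends the basis element
\begin{equation}\label{eqX}
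M_{\beta_1}(X_0)\,y_1^{a_1}\,M_{\beta_2}(X_1)\cdots y_m^{a_m}\,M_\gamma(X_m)
\end{equation}
to $M_{\beta_1,\dot a_1,\dots,\beta_m,\dot a_m,\gamma}$. It is thus a linear isomorphism onto $\sQ_\Z^m$.

Let $Z_j$ be the concatenated alphabet $(X_0,y_1,\dots,y_j,X_j)$. If we replace each $X_j$ by $Z_j$ in \eqref{eqX}, the image under $\Psi$ becomes $I_uM_\gamma$, where $u$ has letters $(\beta_j,\dot a_j)$. Give weight $j$ to the variables in $X_j$ and weight $0$ to the $y$'s. Then $M_\beta(Z_j)$ is $M_\beta(X_j)$ plus terms of the same degree and of smaller weight. The replacement is therefore a unitriangular change of basis in each degree.
\end{proof}

\begin{proposition}\label{propprod}
We have
\begin{equation}\label{eqprod}
I_uI_v=\sum_{s}\sign(s)\,I_{s(u,v)},
\end{equation}
where the sum is over the shuffles $s$ of $u$ and $v$, the word obtained is $s(u,v)$, and $\sign(s)$ is the sign of $s$ as a permutation. Moreover,
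\begin{equation}\label{eqcoprod}
\Delta I_{[w_1|\cdots|w_m]}=\sum_{j=0}^m\ \sum I_{[w_1|\cdots|w_j]}\,M_{\gamma_{j+1}}\cdots M_{\gamma_m}\otimes I_{[w'_{j+1}|\cdots|w'_m]},
\end{equation}
where the inner sum is over all ways of writing each $w_k$, for $k>j$, as the concatenation of a composition $\gamma_k$ and a block $w_k'$.
\end{proposition}

\begin{proof}
The elements $v_w(i)$ anticommute, and $v_w(i)v_{w'}(i)=0$ because $\te_i^2=0$. This gives \eqref{eqprod}. For \eqref{eqcoprod}, evaluate the iterated sum on two consecutive alphabets $(x;\te)$ and $(y;\phi)$, and let $j$ be the number of indices in the first one. For an index $i$ in the second alphabet, $M_\beta(x,y_1,\dots,y_{i-1})$ is the sum of the terms $M_\gamma(x)M_{\beta'}(y_1,\dots,y_{i-1})$ over all ways of writing $\beta$ as a concatenation $\gamma\cdot\beta'$. The factors $M_\gamma(x)$ are central, so no sign appears.
\end{proof}

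Let $\mathcal I$ be the $\Z$-span of the iterated sums. By these two propositions, $\mathcal I$ is a subalgebra and a left coideal, and
\begin{equation}\label{eqtensor}
\sQ_\Z=\QS_\Z\otimes\mathcal I
\end{equation}
as algebras. Formulas \eqref{eqprod} and \eqref{eqcoprod} thus reconstruct the Hopf algebra $\sQ_\Z$ from $\QS_\Z$.

\subsection{Generators}
Fix a total order on the blocks. As in the theory of free Lie superalgebras, we need the squares of the odd Lyndon words in addition to the Lyndon words. Let
\begin{align*}
G_1&=\{I_l \mid l\text{ Lyndon of odd length}\},\\
G_0&=\{I_l \mid l\text{ Lyndon of even length}\}\cup\{I_{ll} \mid l\text{ Lyndon of odd length}\},
\end{align*}
where the length is the number of blocks. We let $\ext(G_1)$ be the exterior algebra on $G_1$. We let $\Gamma(G_0)$ be the {\defstyle free divided power algebra} on $G_0$, that is, the subring of the polynomial ring $\Q[G_0]$ with $\Z$-basis the products $\prod_g g^{n_g}/n_g!$.

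\begin{theorem}\label{theoZ}
Multiplication gives an isomorphism of algebras
\begin{equation}
\Z[G]\otimes\ext(G_1)\otimes\Gamma(G_0)\cong\sQ_\Z .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eqtensor} and Theorem~\ref{theoHaz}, it suffices to show that $\mathcal I=\ext(G_1)\otimes\Gamma(G_0)$.

Let $v$ be a nonempty word of even length. The symmetric group on $n$ letters acts freely on the shuffles of $n$ copies of $v$ by exchanging the copies, and it preserves both the resulting word and the sign. Hence $I_v^n/n!\in\mathcal I$. For a Lyndon word $l$, we can thus define elements of $\mathcal I$ by
\[
P_{l,n}=\frac{I_l^n}{n!}\quad\text{if $l$ has even length},\qquad
P_{l,2h+\varepsilon}=I_l^\varepsilon\,\frac{I_{ll}^h}{h!}\quad\text{if $l$ has odd length},
\]
where $\varepsilon\in\{0,1\}$. For a word $u$ with Lyndon factorization $l_1^{n_1}\cdots l_r^{n_r}$, let $P_u=P_{l_1,n_1}\cdots P_{l_r,n_r}$. Elements of odd fermionic degree square to zero, and up to sign the $P_u$'s are the images of the standard basis of $\ext(G_1)\otimes\Gamma(G_0)$. It is therefore enough to prove that $P_u$ is $I_u$ plus a combination of $I_v$'s with $v<u$ a rearrangement of $u$.

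Expand $P_u$ using \eqref{eqprod}. Every term comes from a shuffle of the Lyndon factors of $u$, and so gives a word $v\leq u$ by Theorem~\ref{theoRadford}. The same theorem shows that $v=u$ only for the $n_1!\cdots n_r!$ shuffles that keep the factors unbroken and permute equal factors. The coefficient of $I_u$ is thus a product with one factor for each pair $(l,n)=(l_i,n_i)$.

If $l$ has even length, all $n!$ permutations have sign $+1$ and the factor is $n!/n!=1$. If $l$ has odd length and $n=2h+\varepsilon$, each permutation of the copies of $l$ is counted with its sign, and only those keeping the two halves of each $ll$ in order occur. The factor is then the coefficient of $\xi_1\cdots\xi_n$ in
\[
\frac1{h!}\Bigl(\sum_i\xi_i\Bigr)^{\varepsilon}\Bigl(\sum_{i<j}\xi_i\xi_j\Bigr)^h,
\]
where $\xi_1,\dots,\xi_n$ anticommute. This is the Pfaffian of the skew-symmetric matrix of size $2h+2\varepsilon$ whose entries above the diagonal are all $1$. Expansion along the first row shows by induction that it equals $1$.
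\end{proof}

\begin{corollary}\label{coroZ}
We have $\bL_\Z=\Z[e_1,e_2,\dots]\otimes\ext(\tp_0,\tp_1,\dots)$. For every commutative ring $\K$, the algebra $\bL_\K$ is a Hopf subalgebra and a tensor factor of $\sQ_\K$, and $\sQ_\K$ is a free $\bL_\K$-module.
\end{corollary}

\begin{proof}
The $e_r$'s belong to $G$ and the $\tp_r$'s belong to $G_1$. The subring that they generate is thus a tensor factor of $\sQ_\Z$, with a complementary factor that is free over $\Z$. In particular it is a direct summand as a $\Z$-module. As it spans $\bL_\Z\otimes\Q$, it equals $\bL_\Z$. It is a Hopf subalgebra because $\Sym_\Z$ is one and the $\tp_r$'s are primitive. The rest follows by extension of scalars.
\end{proof}

The divided powers cannot be avoided. Call an algebra {\defstyle free supercommutative} if it is a polynomial algebra on bihomogeneous generators of even fermionic degree tensored with an exterior algebra on bihomogeneous generators of odd fermionic degree.

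\begin{corollary}
Let $\K$ be a nonzero commutative ring. Then $\sQ_\K$ is free supercommutative if and only if $\K$ contains $\Q$.
\end{corollary}

\begin{proof}
If $\Q\subseteq\K$, then $\Gamma(G_0)\otimes\K=\K[G_0]$. Otherwise $\K$ has a residue field of positive characteristic, and we may assume that $\K$ is such a field. By Theorem~\ref{theoZ}, every element of positive fermionic degree is then nilpotent. If $\sQ_\K$ were free supercommutative, it would therefore have no polynomial generator of positive fermionic degree. Its component of total degree $0$ and fermionic degree $2$ would be spanned by $M_{\dot0}^2=0$, whereas it contains $M_{\dot0,\dot0}$.
\end{proof}

\section{Quasisymmetric polynomials in superspace}

Let $\K$ be a commutative ring, and write $\bL=\bL_\K$. Let $A=\K[x]\otimes\ext(\te)$, and let $A_+$ be the kernel of the constant term map $\epsilon:A\to\K$. Both $A$ and $A_+$ are free $\K[x]$-modules, with bases $\{1,\te\}$ and $\{x,\te\}$ respectively. We identify $\Omega_N=A^{\otimes N}$ with the ring of polynomials in $x_1,\dots,x_N,\te_1,\dots,\te_N$. It is a $\bL$-module by specialization of the variables.

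\begin{definition}
The ring $Q_N\subseteq\Omega_N$ of {\defstyle quasisymmetric polynomials in superspace} is the image of $\sQ_\K$ in $\Omega_N$. It has as a basis the $M_\alpha$'s such that $\alpha$ has at most $N$ parts.
\end{definition}

Let $\rho_i:\Omega_N\to\Omega_{N-1}$ apply $\epsilon$ to the $i$-th tensor factor. This map is $\bL$-linear. The equation $\rho_if=\rho_{i+1}f$ says that the coefficient of a monomial in $f$ is unchanged when a factor $1$ is moved from position $i$ to position $i+1$. Hence, as in the classical case \cite{NST},
\begin{equation}\label{eqrho}
Q_N=\{f\in\Omega_N \mid \rho_1f=\rho_2f=\dots=\rho_Nf\}.
\end{equation}
For $f\in Q_N$, we denote this common value by $\rho f$. The kernel of $\rho:Q_N\to Q_{N-1}$ is $A_+^{\otimes N}$. We also see from \eqref{eqrho} that $Q_N\subseteq\Omega_j\otimes Q_{N-j}$ and $Q_N\subseteq Q_{N-j}\otimes\Omega_j$ for $0\leq j\leq N$.

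\subsection{Freeness over the symmetric polynomials}
Let $\Sym_N=\K[e_1,\dots,e_N]\subseteq\Omega_N$. Like the argument of \cite{GW}, the next proof is recursive.

\begin{proposition}\label{propfree}
For every commutative ring $\K$, the $\Sym_N$-module $Q_N$ is free of rank $2^NN!$.
\end{proposition}

\begin{proof}
We may take $\K=\Z$. The claim is clear for $Q_0=\Z$ and $Q_1=A$. For $N\geq2$, we show that there is an exact sequence of $\Sym_N$-modules
\begin{equation}\label{eqexact}
0\longrightarrow Q_N\longrightarrow Q_{N-1}\otimes A\xrightarrow{\ \rho_{N-1}-\rho_N\ }Q_{N-2}\otimes A_+\longrightarrow0 .
\end{equation}
If $f\in Q_{N-1}\otimes A$, then $\rho_{N-1}f$ and $\rho_Nf$ lie in $Q_{N-2}\otimes A$ and have the same image under $\rho_{N-1}$. Their difference thus lies in $Q_{N-2}\otimes A_+$. The kernel is $Q_N$ by \eqref{eqrho}. The map is onto since it sends $M_\alpha\otimes a$ to $M_\alpha\otimes a$ when $a\in A_+$.

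The ring $\Sym_{N-1}[x_N]$ is free of rank $N$ over $\Sym_N$. By induction, the middle term of \eqref{eqexact} is then free over $\Sym_N$, of rank $2N\cdot2^{N-1}(N-1)!$. For the same reason, the last term is free over $\Sym_{N-1}=\Sym_N/(e_N)$. It is therefore a torsion $\Sym_N$-module of projective dimension at most $1$. Hence $Q_N$ is projective of rank $2^NN!$. Finally, a finitely generated graded projective module over a graded polynomial ring over $\Z$ is free.
\end{proof}

\subsection{A splitting}
For $L\subseteq[N]$, let $V_L\subseteq\Omega_N$ be the tensor product whose $i$-th factor is $A_+$ if $i\in L$ and $A$ otherwise. It is an ideal of $\Omega_N$, and in particular a $\bL$-module.

Let $\sh$ be the shuffle product on $\bigoplus_nA^{\otimes n}$, with the sign rule. For $0\leq j\leq n$, define $T_j:\Omega_n\to\Omega_n$ by
\begin{equation}
T_j(a_1\otimes\dots\otimes a_n)=a_1\sh\cdots\sh a_j\sh(a_{j+1}\otimes\dots\otimes a_n),
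\end{equation}
and let $T_j=0$ on $\Omega_n$ for all other $j$. These are the top-to-random shuffles of \cite{DFP}. Each $T_j$ is a sum of permutations of the indices of the variables, and is thus $\bL$-linear. When $n!$ is invertible in $\K$, we define on $\Omega_n$
\begin{equation}
\pi=\sum_{i=0}^n\frac{(-1)^i}{i!}\,T_i .
\end{equation}
This operator and the identity \eqref{eqid} below come from the study of idempotents for derangement numbers \cite{Sc,HLNT}.

\begin{proposition}\label{propsplit}
If $N!$ is invertible in $\K$, then the bigraded $\bL$-module $Q_N$ is a direct summand of $\bigoplus_{j=0}^NV_{\{j+1,\dots,N\}}$.
\end{proposition}

\begin{proof}
By associativity of $\sh$, we have $T_j\circ({\rm id}^{\otimes j}\otimes T_i)=T_{i+j}$. On $\Omega_N$ this gives
\begin{equation}\label{eqid}
\sum_{j=0}^N\frac{T_j}{j!}\circ({\rm id}^{\otimes j}\otimes\pi)=\sum_{s=0}^NT_s\sum_{i+j=s}\frac{(-1)^i}{i!\,j!}={\rm id}.
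\end{equation}
All these maps are $\bL$-linear and preserve both degrees. It thus suffices to prove that $T_j$ maps $\Omega_j\otimes A_+^{\otimes(N-j)}$ into $Q_N$, and that ${\rm id}^{\otimes j}\otimes\pi$ maps $Q_N$ into $\Omega_j\otimes A_+^{\otimes(N-j)}$.

Let $a\in A$ and $f\in Q_n$. In $a\sh f$, the factor $a$ is inserted in each of the $n+1$ positions. Apply $\rho_i$. The insertion in position $i$ gives $\epsilon(a)f$. The earlier positions give the insertions of $a$ in $\rho_{i-1}f$ in positions $1,\dots,i-1$, and the later ones give its insertions in $\rho_if$ in positions $i,\dots,n$. Hence
\begin{equation}\label{eqleib}
\rho_i(a\sh f)=\epsilon(a)f+a\sh\rho f,
\end{equation}
where the last term is absent if $n=0$. The result does not depend on $i$, so $a\sh f\in Q_{n+1}$. It follows that $T_j$ maps $\Omega_j\otimes Q_{n-j}$ into $Q_n$ for every $n$. This proves the first claim, as $A_+^{\otimes(N-j)}\subseteq Q_{N-j}$.

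Now let $g\in Q_n$ with $1\leq n\leq N$. Since $g\in\Omega_i\otimes Q_{n-i}$, we have $T_ig\in Q_n$, and iterating \eqref{eqleib} gives
\[
\rho\,T_ig=\sum_{s=1}^iT_{i-1}\rho_sg+T_i\rho_ng=(iT_{i-1}+T_i)\rho g .
\]
The sum defining $\rho\,\pi g$ therefore telescopes to $(-1)^nT_n\rho g/n!$, which is zero because $T_n$ vanishes on $\Omega_{n-1}$. Thus $\pi Q_n\subseteq A_+^{\otimes n}$, and this is also true for $n=0$. The second claim follows from $Q_N\subseteq\Omega_j\otimes Q_{N-j}$.
\end{proof}

\section{Decomposition over the symmetric functions in superspace}

From now on $\K$ is a field. Let $\bL_+$ be the ideal of $\bL$ generated by the $e_r$'s and the $\tp_r$'s, which is its augmentation ideal by Corollary~\ref{coroZ}. For $k\geq0$, let
\begin{equation}
\bL^{(k)}=\K[e_1,\dots,e_k]\otimes\ext(\tp_0,\dots,\tp_{k-1})\subset\bL,\qquad
\Phi_k(z)=\Hilb(\bL^{(k)})=\prod_{i=1}^k\frac{1+zq^{i-1}}{1-q^i}.
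\end{equation}
Let $V$ be a bigraded $\bL$-module whose fermionic degrees lie between $0$ and $N$. A {\defstyle generating space} of $V$ is a bigraded complement $C$ of $\bL_+V$ in $V$. We define $c_m(V)$, a series in $q$, by $\Hilb(V/\bL_+V)=\sum_mz^mc_m(V)$, and we consider the multiplication map
\begin{equation}\label{eqmu}
\mu:\bigoplus_{m=0}^N\bL^{(N-m)}\otimes C^m\longrightarrow V.
\end{equation}

\subsection{The modules $V_L$ and their summands}

\begin{proposition}\label{proptensor}
Suppose that $\K$ has characteristic $0$ or larger than $N$. If $V$ is a bigraded direct summand of a finite direct sum of modules $V_L$, then $\mu$ is bijective for every generating space of $V$.
\end{proposition}

\begin{proof}
By Newton's identities, $\K[e_1,\dots,e_k]=\K[p_1,\dots,p_k]$ for $k\leq N$, while $e_r$ acts as $0$ for $r>N$. Hence $\bL_+V=\sum_{r\geq1}p_rV+\tilde V$, where $\tilde V=\sum_{r\geq0}\tp_rV$. Throughout the proof, $k=N-m$.

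We first describe $V_L$. Let $\chi_i=1$ if $i\in L$ and $\chi_i=0$ otherwise. Then $V_L$ is a free module over $\K[x]:=\K[x_1,\dots,x_N]$ with basis
\[
\omega_J=\prod_{j\in J}\te_j\prod_{i\notin J}x_i^{\chi_i}\qquad(J\subseteq[N]).
\]
We have $\te_i\omega_J=0$ if $i\in J$, and $\te_i\omega_J=\pm x_i^{\chi_i}\omega_{J\cup\{i\}}$ otherwise. For a polynomial $g(t)$ with coefficients in $\K[x]$, the element $\tp[g]=\sum_i\te_ig(x_i)$ is a $\K[x]$-linear combination of the $\tp_r$'s.

\smallskip
\emph{Two reduction rules.} We claim that, for all $r$,
\begin{equation}\label{eqrules}
\tp_rV^m\subseteq\sum_{0\leq s<k}\tp_sV^m\qquad\text{and}\qquad p_rV^m\subseteq\sum_{1\leq s\leq k}p_sV^m+\tilde V.
\end{equation}
Both inclusions pass to direct sums and to direct summands, so we may take $V=V_L$. Let $|J|=m$ and $g(t)=\prod_{l\notin J}(t-x_l)$, which is monic of degree $k$. For $a\geq0$ we have $\tp[t^ag]\,\omega_J=0$, since $\te_i\omega_J=0$ for $i\in J$ and $g(x_i)=0$ for $i\notin J$. This expresses $\tp_{k+a}\omega_J$ as a $\K[x]$-linear combination of the $\tp_s\omega_J$ with $s<k+a$. The first inclusion follows by induction on $r$.

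For $i\in J$, we have $\tp[g]\,\omega_{J\setminus\{i\}}=\pm x_i^{\chi_i}g(x_i)\,\omega_J$. Thus, for $a\geq1$,
\[
\sum_{i=1}^Nx_i^ag(x_i)\,\omega_J=\sum_{i\in J}x_i^ag(x_i)\,\omega_J\in\tilde V .
\]
The left-hand side is $p_{k+a}\omega_J$ plus a $\K[x]$-linear combination of the $p_s\omega_J$ with $1\leq s<k+a$. This gives the second inclusion, again by induction on $r$.

\smallskip
\emph{Surjectivity.} Let $E=\ext(\tp_0,\dots,\tp_{k-1})$. The first rule and the anticommutation of the $\tp_r$'s imply that $EV^m$ is stable under every $\tp_r$, so that $\bL V^m=EV^m$. The second rule and an induction on the total degree give
\[
V^m=\K[p_1,\dots,p_k]\,C^m+\sum_r\tp_rV^{m-1}.
\]
Therefore $\bL V^m\subseteq\bL^{(k)}C^m+\bL V^{m-1}$, and $\mu$ is onto by induction on $m$.

Consequently the series
\[
D(V)=\sum_{m=0}^Nz^mc_m(V)\,\Phi_{N-m}(z)-\Hilb(V)
\]
has nonnegative coefficients, and it vanishes if and only if $\mu$ is bijective. It is additive on direct sums. It thus remains to show that the coefficients of $D(V_L)$ are at most $0$.

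\smallskip
\emph{An upper bound.} Totally order the $m$-subsets of $[N]$ in a way that refines the order by the sum of their elements. Filter the $\K[x]$-module $(V_L/\bL_+V_L)^m$ by the submodules generated by the $\omega_{J'}$ with $J'\geq J$. The successive quotient indexed by $J$ is generated by $\omega_J$, and it is killed by $p_1,\dots,p_k$.

For $i\in J$, let $g_i(t)=\prod_{l\notin J,\,l<i}(t-x_l)$. Then $\tp[g_i]\,\omega_{J\setminus\{i\}}$ is $\pm x_i^{\chi_i}g_i(x_i)\,\omega_J$ plus multiples of the $\omega_{J'}$, where $J'$ is obtained from $J$ by replacing $i$ by a larger index. The quotient indexed by $J$ is thus killed by the $N$ homogeneous polynomials
\begin{equation}\label{eqci}
p_1,\dots,p_k\qquad\text{and}\qquad x_i^{\chi_i}g_i(x_i)\quad(i\in J).
\end{equation}
Consider a common zero of these polynomials over the algebraic closure of $\K$. Each $x_i$ with $i\in J$ is zero or equal to some $x_l$ with $l\notin J$. The coordinates thus take $s\leq k$ distinct nonzero values $y_1,\dots,y_s$, with multiplicities $n_1,\dots,n_s\in[N]$. We have $\sum_jn_jy_j^r=0$ for $r=1,\dots,s$. The Vandermonde determinant forces $n_j=0$ in $\K$ for all $j$, which is possible only if $s=0$.

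Hence either one of the polynomials \eqref{eqci} is the constant $1$, or they form a regular sequence. For $i\in[N]$, let $a_i(J)$ be the number of $l<i$ with $l\notin J$. In both cases, the quotient of $\K[x]$ by \eqref{eqci} has Hilbert series $[k]_q!\prod_{i\in J}[a_i(J)+\chi_i]_q$. We conclude that, coefficient by coefficient,
\begin{equation}\label{eqbound}
c_m(V_L)\leq[k]_q!\sum_{|J|=m}q^{|L\setminus J|}\prod_{i\in J}[a_i(J)+\chi_i]_q .
\end{equation}

\smallskip
\emph{The count.} We have $[k]_q!\,\Phi_k(z)=\prod_{i\notin J}(1+zq^{a_i(J)})/(1-q)$ when $|J|=m$. Thus \eqref{eqbound} gives
\[
\sum_mz^mc_m(V_L)\,\Phi_{N-m}(z)\leq\sum_{J\subseteq[N]}\ \prod_{i\in J}z\,[a_i(J)+\chi_i]_q\prod_{i\notin J}q^{\chi_i}\,\frac{1+zq^{a_i(J)}}{1-q}.
\]
The number $a_i(J)$ depends only on $J\cap[i-1]$, and for all $a$ and $\chi$ we have
\[
z\,[a+\chi]_q+q^\chi\,\frac{1+zq^a}{1-q}=\frac{q^\chi+z}{1-q}.
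\]
Summing first according to whether $N\in J$, then according to whether $N-1\in J$, and so on, we find that the right-hand side of the inequality is $\prod_i(q^{\chi_i}+z)/(1-q)=\Hilb(V_L)$. The proposition follows.
\end{proof}

The proof also shows that \eqref{eqbound} is an equality. For $L=\emptyset$ and $\K=\Q$, this recovers the Hilbert series found in \cite{RW}.

\subsection{Small characteristic}
Before stating the main theorem, we obtain the obstruction that will make it sharp.

\begin{proposition}\label{propchar}
Suppose that $\K$ has characteristic $\kappa$ with $0<\kappa\leq N$. Let
\[
W=Q_N^{N-1}\Big/\Bigl(\sum_{j\geq1,\ j\neq\kappa}e_jQ_N^{N-1}+\sum_{r\geq0}\tp_rQ_N^{N-2}\Bigr).
\]
Then $W$ has dimension at least $\binom{N-1}{\kappa-1}$ in every total degree $n\geq\kappa$.
\end{proposition}

\begin{proof}
For a $\kappa$-subset $B$ of $[N]$, let $\te_B=\sum_{i\in B}\te_i$, and let $f\mapsto f|_B$ be the specialization $x_i=1$ for $i\in B$ and $x_i=0$ for $i\notin B$. For $f\in\Omega_N^{N-1}$, define $\nu_B(f)\in\K$ by
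\[
\te_B\cdot f|_B=\nu_B(f)\,\te_1\cdots\te_N,
\]
and let $\nu(f)=(\nu_B(f))_B\in\K^{\binom N\kappa}$.

We have $\nu(e_jf)=\binom\kappa j\nu(f)$, which vanishes for $j\geq1$ unless $j=\kappa$. For $r\geq1$ we have $\tp_r|_B=\te_B$, so $\nu(\tp_rg)=0$. For $r=0$ and $g\in Q_N^{N-2}$, we have
\[
\te_B\,\tp_0\cdot g|_B=\sum_{l\notin B}\te_B\,\te_l\cdot g|_B .
\]
In the term indexed by $l$, we may set $x_l=\te_l=0$ in $g$. Hence $\nu_B(\tp_0g)=\sum_{l\notin B}\pm\,\nu_{B_l}(\rho_lg)$, where $B_l\subseteq[N-1]$ is obtained from $B$ by decreasing by one the elements larger than $l$, and where the signs do not depend on $g$. Since $\rho_lg=\rho g$ for every $l$, the vector $\nu(\tp_0g)$ is a linear function of $\nu(\rho g)\in\K^{\binom{N-1}\kappa}$. It therefore lies in a fixed subspace $U$ of dimension at most $\binom{N-1}\kappa$, and $\nu$ induces a map $W\to\K^{\binom N\kappa}/U$.

This map is onto in each total degree $n\geq\kappa$. Indeed, given $B$ and $l\in B$, the monomial $x_l^{n-\kappa}\prod_{i\in B}x_i\prod_{i\neq l}\te_i$ lies in $A_+^{\otimes N}\subseteq Q_N$, and $\nu$ sends it to the coordinate vector indexed by $B$, up to sign. We conclude using $\binom N\kappa-\binom{N-1}\kappa=\binom{N-1}{\kappa-1}$.
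\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theomain}
Let $\K$ be a field and let $C$ be a generating space of $Q_N$. The multiplication map
\begin{equation}\label{eqmain}
\bigoplus_{m=0}^N\K[e_1,\dots,e_{N-m}]\otimes\ext(\tp_0,\dots,\tp_{N-m-1})\otimes C^m\longrightarrow Q_N
\end{equation}
is bijective if and only if the characteristic of $\K$ is $0$ or larger than $N$. In that case,
\begin{equation}\label{eqhilb}
\Hilb(Q_N/\bL_+Q_N)=\sum_{\beta\in\mathcal B_N}q^{|\beta|}\prod_{j=1}^{\max\beta}(1+zq^{-j}).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the characteristic is positive and at most $N$. If \eqref{eqmain} were onto, the space $W$ of Proposition~\ref{propchar} would be spanned by the image of $C^{N-1}$. But $C$ is finite dimensional by Proposition~\ref{propfree}, whereas $W$ is not.

In the other characteristics, \eqref{eqmain} is bijective by Propositions~\ref{propsplit} and~\ref{proptensor}. Comparing Hilbert series, we get
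\begin{equation}\label{eqcompare}
\sum_{m=0}^Nz^mc_m(Q_N)\,\Phi_{N-m}(z)=\Hilb(Q_N)=\sum_{i=0}^N\Bigl(\frac{q+z}{1-q}\Bigr)^i .
\end{equation}
This determines the $c_m(Q_N)$, because $z^m\Phi_{N-m}(z)$ is a polynomial in $z$ whose lowest term has degree $m$.

We claim that
\begin{equation}\label{eqB}
\sum_{i=0}^N\Bigl(\frac{q+z}{1-q}\Bigr)^i=\sum_{\beta\in\mathcal B_N}q^{|\beta|}\,\Phi_N(zq^{-\max\beta}).
\end{equation}
Both sides are polynomials in $z$, so it suffices to compare them at $z=-q^{r+1}$ for all large integers $r$. The left-hand side then counts, according to their size, the compositions with at most $N$ parts, all at most $r$. The Gaussian coefficient $\Phi_N(-q^{r+1-d})$ counts the partitions with at most $N$ parts, all at most $r-d$. So \eqref{eqB} follows from Theorem~\ref{theoLM}.

By the $q$-binomial theorem, $\sum_k\Phi_k(z)t^k=\prod_{i\geq0}(1+ztq^i)/(1-tq^i)$. Replacing $z$ by $zq^{-d}$ multiplies this product by $\prod_{j=1}^d(1+ztq^{-j})$. Hence
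\[
\Phi_N(zq^{-d})=\sum_{m=0}^Nz^m\,e_m(q^{-1},\dots,q^{-d})\,\Phi_{N-m}(z).
\]
Substituting in \eqref{eqB} and comparing with \eqref{eqcompare}, we obtain $c_m(Q_N)=\sum_\beta q^{|\beta|}e_m(q^{-1},\dots,q^{-\max\beta})$. This is \eqref{eqhilb}.
\end{proof}

\begin{example}
Over $\Q$, we have
\[
Q_2=\bL^{(2)}\{1,M_{2,1}\}\oplus\bL^{(1)}\{M_{\dot0,1},M_{\dot1,1}\}\oplus\Q\,M_{\dot0,\dot0},
\]
and $\Hilb(Q_3/\bL_+Q_3)=1+(q^3+2q^4+2q^5)(1+zq^{-1})(1+zq^{-2})$.
\end{example}

\begin{corollary}
Suppose that $\K$ has characteristic $0$ or larger than $N$. With $S(n,k)$ the Stirling numbers of the second kind, we have
\begin{equation}\label{eqstirling}
\dim\,(Q_N/\bL_+Q_N)^{N-k}=k!\sum_{j=k}^N(-1)^{N-j}S(j+1,k+1)\qquad(0\leq k\leq N).
\end{equation}
Moreover, $Q_N$ is free over the image of $\bL$ in $\Omega_N$ if and only if $N\leq1$.
\end{corollary}

\begin{proof}
We have $\Hilb(Q_N)=\Hilb(V_{[N]})+\Hilb(Q_{N-1})$ and $\Phi_k=(1-q^{k+1})\Phi_{k+1}-zq^k\Phi_k$. Expanding in the polynomials $z^m\Phi_{N-m}$ gives, with $k=N-m$,
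\[
c_m(Q_N)=c_m(V_{[N]})+(1-q^k)\,c_m(Q_{N-1})-q^kc_{m-1}(Q_{N-1}).
\]
By the equality in \eqref{eqbound}, the value of $c_m(V_{[N]})$ at $q=1$ is $k!\sum_{|J|=m}\prod_{i\in J}(a_i(J)+1)$. The product counts the set partitions of $\{0,1,\dots,N\}$ whose block minima are $0$ and the elements of $[N]\setminus J$. This value is thus $k!\,S(N+1,k+1)$, and \eqref{eqstirling} follows by induction on $N$.

If $N\leq1$, then $Q_N$ is the image of $\bL$. If $N\geq2$, then $21\in\mathcal B_N$, so $C$ has nonzero elements of positive fermionic degree. They are killed by $\tp_0\cdots\tp_{N-1}$, which is nonzero in $\Omega_N$ by \eqref{eqmain}. If $Q_N$ were free, a bihomogeneous basis of $C$ would be a basis of this module, which is a contradiction.
\end{proof}

For $N=1,\dots,5$, the dimension of $Q_N/\bL_+Q_N$ is thus $1,5,21,129,953$. In contrast with the part of fermionic degree $0$, it can change in small characteristic.

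\begin{example}
Let $N=6$, and consider the component of total degree $5$ and fermionic degree $5$. The compositions that contribute to it in \eqref{eqhilb} are $654321$, $543521$ and $543215$, once each, so it has dimension $3$ over $\Q$. In characteristic $5$, it is the quotient of the component of total degree $5$ of $W$ by the single element $e_5M_{\dot0,\dot0,\dot0,\dot0,\dot0}$. By Proposition~\ref{propchar}, it has dimension at least $\binom54-1=4$. Hence \eqref{eqhilb} fails in characteristic $5$, and over $\Z$ the quotient $Q_6/\bL_+Q_6$ has $5$-torsion.
\end{example}

Two questions are left open. We have not determined the Hilbert series of $Q_N/\bL_+Q_N$ in positive characteristic at most $N$. Also, although Theorem~\ref{theomain} applies to every generating space, we do not exhibit one spanned by explicit $M_\alpha$'s, as is done in \cite{LM} in fermionic degree $0$.

\end{document}
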